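\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Mh}{\widehat M}
\newcommand{\Bh}{\widehat B}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Least rank of a B\"acklund transformation]{The Least Rank of a B\"acklund Transformation to the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K35, 58J72; Secondary 35L10, 58A15, 58A30}
\keywords{B\"acklund transformations, Darboux integrability, Monge-Amp\`ere systems, Vessiot algebra}

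\begin{abstract}
We prove that, for every $r\ge2$, a hyperbolic Monge-Amp\`ere equation has a B\"acklund transformation of rank at most $r$ to the wave equation, near a generic point, if and only if $r$ prolongations make it Darboux-integrable. This is deduced from a formula for the least rank that applies to hyperbolic systems of every class.
\end{abstract}
\maketitle

\section{Introduction}

A B\"acklund transformation turns solutions of one PDE into solutions of another at the cost of integrating some ODEs. The number of constants of integration is its \emph{rank}. For instance, the equations
\[
u_x-z_x=2e^{(u+z)/2},\qquad u_y+z_y=e^{(u-z)/2}
\]
define a transformation of rank one between Liouville's equation $u_{xy}=e^u$ and the wave equation $z_{xy}=0$. Liouville's equation can also be solved by the method of Darboux after one prolongation, because $u_{xx}-\frac12u_x^2$ depends only on $x$ and $u_{yy}-\frac12u_y^2$ depends only on $y$.

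The main theorem of Clelland and Ivey \cite{CI} asserts that these two properties are equivalent for hyperbolic Monge-Amp\`ere equations. Anderson and Fels \cite{AF12,AF16} later found that over the reals there is an exception, represented by
\begin{equation}\label{so3}
u_{xy}=\frac{\sqrt{1-u_x^2}\sqrt{1-u_y^2}}{\sin u}.
\end{equation}
The obstruction is that a Lie algebra attached to this equation, its Vessiot algebra, is $\so(3)$. We will show that the equivalence extends to every rank, and that no further exception ever appears.

\begin{thm}\label{main}
Let $M$ be a hyperbolic Monge-Amp\`ere system and let $r\ge1$. If a B\"acklund transformation of rank at most $r$ links $M$ to the wave equation, then the $r$-th prolongation of $M$ is Darboux-integrable. Conversely, if the $r$-th prolongation is Darboux-integrable, then such a transformation exists near a generic point of $M$, unless $r=1$ and the Vessiot algebra is $\so(3)$. In that case the least rank is $2$.
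\end{thm}

Here are the definitions. Everything in this paper is real, smooth and local. \emph{Generic} points are those of a dense open set. All assertions, Darboux-integrability included, are made near generic points, where the distributions under discussion have constant rank.

\begin{defn*}
A \emph{hyperbolic system of class $k$} is a manifold $M$ of dimension $k+4$ with two \emph{characteristic distributions} $\D_1,\D_2$ of rank two, such that
\[
\D_1\cap\D_2=0,\qquad [\D_1,\D_2]\subset\D_1\oplus\D_2 .
\]
It is \emph{bracket-generating} if the iterated brackets of $\D_1\oplus\D_2$ span $TM$. It is a \emph{Monge-Amp\`ere system} if $k=1$ and $\D_1\oplus\D_2$ is a contact distribution. It is \emph{Darboux-integrable} if each $\D_i$ has two invariants (first integrals) whose differentials are independent on the other characteristic distribution.
\end{defn*}

This is dual to the description in \cite{BGH,CI}, where the system is the ideal generated by the annihilator of $\D_1\oplus\D_2$ and two decomposable 2-forms. The bracket condition says that this ideal is closed under $d$. The wave equation is the system $W=\R^5$ with
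\[
\D_1=\langle\partial_x+p\,\partial_z,\ \partial_p\rangle,\qquad
\D_2=\langle\partial_y+q\,\partial_z,\ \partial_q\rangle .
\]

\begin{defn*}
An \emph{integrable extension} of rank $r$ is a submersion of hyperbolic systems, with $r$-dimensional fibers, that maps each $\D_i$ isomorphically onto $\D_i$. A \emph{B\"acklund transformation} linking $M$ to the wave equation is a pair of integrable extensions
\[
M\longleftarrow B\longrightarrow W
\]
onto open subsets. Its \emph{rank} is that of $B\to M$.
\end{defn*}

This is the notion of B\"acklund transformation used in \cite{AF15,Hu}. Clelland and Ivey also require that the two fibrations be transverse. For Monge-Amp\`ere systems this forces $\dim B\le10$, so it cannot be imposed in a statement about all ranks. We show in \S\ref{MA} that when the least rank is one, both transversality and their normality condition hold automatically.

Now let $M$ be bracket-generating of class $k$, with some Darboux-integrable prolongation. We will see in \S\ref{setup} that there are integers $a,b$, the \emph{type} of $M$, such that for large $j$ the distributions $\D_2$ and $\D_1$ of the $j$-th prolongation have exactly $j+2-a$ and $j+2-b$ independent invariants. The number of prolongations needed for Darboux-integrability is $n=\max\{a,b,0\}$. The \emph{Vessiot algebra} $\g$ has dimension $k+a+b$. For example, Liouville's equation has type $(1,1)$ and $\g=\f{sl}(2,\R)$.

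For a subalgebra $\h\subset\g$ of codimension $c$, let $\epsilon=1$ if $\h$ is \emph{perfect} (that is, $\h=[\h,\h]$, which includes $\h=0$), and let $\epsilon=0$ otherwise. Put
\begin{equation}\label{rho}
\rho(\h)=\max\{\,c,\ a+\epsilon,\ b+\epsilon,\ a+b-c+\epsilon\,\}.
\end{equation}

\begin{thm}\label{formula}
A bracket-generating hyperbolic system of any class is linked to the wave equation by a B\"acklund transformation if and only if one of its prolongations is Darboux-integrable. The least rank of such a transformation is the minimum of $\rho(\h)$ over all subalgebras $\h$ of the Vessiot algebra.
\end{thm}

\begin{cor}\label{bounds}
If such a system needs exactly $n$ prolongations to become Darboux-integrable, then the least rank lies between $n$ and $2n+1$. Both values occur for every $n\ge1$.
\end{cor}

The corollary settles the two questions about systems of class $k>1$ raised in \cite[\S6, item 1]{CI}. A transformation of rank one forces the first prolongation to be Darboux-integrable, but one of higher rank need not. If the first prolongation is Darboux-integrable, then the unprolonged system has a transformation of rank at most three, and three cannot be lowered.

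These results build on earlier work as follows. The classical theorem of Darboux and Goursat quoted in \cite[\S1]{CI} gives Darboux-integrability after finitely many prolongations, with no bound stated. The case $r=1$ of Theorem \ref{main} is the theorem of \cite{CI} as corrected in \cite{AF12,AF16}. A rank two transformation for \eqref{so3} is also due to Anderson and Fels; see the introduction to Hu's study \cite{Hu} of rank two transformations. Startsev \cite{St} shows that two particular kinds of transformation raise the orders of invariants by at most one.

The representation of a Darboux-integrable system as a group quotient goes back to Vessiot, and was established in general by Anderson, Fels and Vassiliou \cite{AFV}. The idea of building B\"acklund transformations from subgroups belongs to Anderson and Fels \cite[Theorem A]{AF15}. So does the idea of obstructing them by a homomorphism of Vessiot algebras, which they carry out for the extensions they call maximally compatible \cite[Theorem C]{AF15}. We add three ingredients: a lower bound for arbitrary extensions, a construction for subgroups that do not act transversely to the system, and a restriction on the compact part of the Vessiot algebra of a Monge-Amp\`ere system. No classification of Darboux-integrable equations is used. This matters because new higher-order examples are still being found \cite{St}.

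The paper is arranged as follows. In \S\ref{setup} we define the type and the Vessiot algebra. In \S\ref{lower} we prove the lower bounds on the rank, and in \S\ref{upper} we construct transformations that attain them. The examples in \S\ref{examples} complete the proof of Corollary \ref{bounds}, and \S\ref{end} contains some further comments.

\section{Characteristic invariants and the Vessiot algebra}\label{setup}

\subsection{Counting invariants}
Let $\Lie(\D)$ be the distribution spanned by the sections of $\D$ and their iterated brackets. Its corank is the number of independent invariants of $\D$. Since line fields are integrable, a bracket-generating distribution on a manifold of dimension $e$ has rank at least $\min\{e,2\}$.

\begin{lemma}\label{onto}
If the differential of a smooth map carries a distribution $\tilde\D$ onto a distribution $\D$ at every point, then it carries $\Lie(\tilde\D)$ onto $\Lie(\D)$. In particular, the map is a submersion if $\D$ is bracket-generating.
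\end{lemma}

\begin{proof}
Lift a frame of $\D$ to $\tilde\D$ and complete it with vector fields in the kernel of the differential. Brackets of related vector fields are related.
\end{proof}

The \emph{partial prolongation} $M^{(1,0)}$ of a hyperbolic system is the bundle of lines in $\D_1$. Given a frame $X_1,X_2$ of $\D_1$, let the fiber coordinate $t$ label the line spanned by $X=X_1+tX_2$. The new $\D_1$ is $\langle X,\partial_t\rangle$. The new $\D_2$ is spanned by the lifts $Y+f\partial_t$ of sections $Y$ of $\D_2$, where $f$ is determined by
\begin{equation}\label{lift}
[Y,X]+fX_2\in\langle X\rangle+\D_2 .
\end{equation}
Define $M^{(0,1)}$ symmetrically. The two operations commute, and their composite is the usual prolongation, whose points are the sums of a line in $\D_1$ and a line in $\D_2$. Iterating gives $M^{(j,l)}$, and $M^{(j,j)}$ is the $j$-th prolongation. The construction of the new $\D_1$ makes sense for any rank two distribution on a manifold $N$, and we write $N^{(j)}$ for its iterates.

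We will use the following properties, and their counterparts with the indices exchanged.

\begin{itemize}
\item[(P1)] On $M^{(1,0)}$, the distribution $\D_2$ projects isomorphically onto $\D_2$. Since $[\partial_t,X]=X_2$, the distribution $\Lie(\D_1)$ is the full preimage of $\Lie(\D_1)$. Hence prolongations of a bracket-generating system are bracket-generating.
\item[(P2)] An integrable extension $B\to M$ induces an integrable extension $B^{(1,0)}=B\times_M M^{(1,0)}\to M^{(1,0)}$ of the same rank. To see this, use lifted frames in \eqref{lift}.
\item[(P3)] Let $x,v$ be invariants of $\D_2$ that are independent on $\D_1$, and take $X_1,X_2$ dual to $dx,dv$. Then $[Y,X_i]$ annihilates $x$ and $v$, so it lies in $\D_2$ and $f=0$. Thus $v_1=t$ is an invariant of $\D_2$, and $x,v_1$ are independent on the new $\D_1$. Iterating, we obtain invariants $v_1,\dots,v_j$ that are fiber coordinates on $M^{(j,0)}$. They are the successive derivatives of $v$ with respect to $x$ along $\D_1$.
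\end{itemize}

The frames constructed above are polynomial in the fiber coordinates. So over a neighborhood of a generic point of $M$, each $\Lie(\D_i)$ has a single rank on a dense open subset of $M^{(j,l)}$. Let $\nu_1(j)$ be the corresponding number of invariants of $\D_2$, which by (P1) does not depend on $l$. Similarly, let $\nu_2(l)$ be the number of invariants of $\D_1$.

\begin{lemma}\label{count}
Let $M$ be bracket-generating. Then $\nu_1(j+1)\le\nu_1(j)+1$. If $\nu_1(j)\ge2$, then equality holds, and two of the invariants of $\D_2$ on $M^{(j,0)}$ are independent on $\D_1$.
\end{lemma}

\begin{proof}
By (P1) and Lemma \ref{onto}, the rank of $\Lie(\D_2)$ does not drop on passing from $M^{(j,0)}$ to $M^{(j+1,0)}$. This gives the inequality.

The distribution $\D_1+\Lie(\D_2)$ is preserved by brackets with $\D_2$, and therefore with $\Lie(\D_2)$. It descends to a bracket-generating distribution on the leaf space of $\Lie(\D_2)$, which has dimension $\nu_1(j)$. If $\nu_1(j)\ge2$, the descended distribution must have rank two. So two invariants are independent on $\D_1$, and (P3) supplies a new invariant on $M^{(j+1,0)}$.
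\end{proof}

Write $a_+=\max\{a,0\}$. If $\nu_1$ ever reaches $2$, the lemma gives an integer $a$ with
\begin{equation}\label{type}
\nu_1(j)=j+2-a\quad(j\ge a_+),\qquad \nu_1(j)\le1\quad(0\le j<a_+).
\end{equation}
Define $b$ from $\nu_2$ in the same way. Then $M^{(j,l)}$ is Darboux-integrable exactly when $j\ge a$ and $l\ge b$. For a Monge-Amp\`ere system neither $\D_i$ is integrable, so $\nu_i(0)\le2$ and $a,b\ge0$.

\subsection{The Vessiot algebra}\label{vess}
Lemma \ref{super} below is a form of the main theorem of \cite{AFV}. We include a proof because its ingredients are needed later.

Let $\Mh$ be bracket-generating and Darboux-integrable. Choose invariants $I^1,I^2$ of $\D_2$ that are independent on $\D_1$, and let $X_1,X_2$ be the dual frame of $\D_1$. Likewise choose invariants $J^1,J^2$ of $\D_1$ and the dual frame $Y_1,Y_2$ of $\D_2$. The bracket $[X_i,Y_j]$ lies in $\D_1\oplus\D_2$ and annihilates all four invariants, so it is zero.

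Thus the real Lie algebras $\f x$ and $\f y$ generated by the $X_i$ and by the $Y_j$ commute. They span $E_1=\Lie(\D_1)$ and $E_2=\Lie(\D_2)$. The sum $E_1+E_2$ is then involutive, so it equals $T\Mh$. Commutativity has two more consequences, which also hold with the roles exchanged:
\begin{itemize}
\item[(V1)] Elements of $\f x$ map invariants of $\D_2$ to invariants of $\D_2$.
\item[(V2)] An element of $\f x$ that vanishes at a point vanishes on the $E_2$-leaf through that point.
\end{itemize}
Let $Q_1$ and $Q_2$ be the leaf spaces of $E_2$ and $E_1$, respectively. The map $\Mh\to Q_1\times Q_2$ is a submersion with kernel $E_1\cap E_2$, and by (V1) elements of $\f x$ project to vector fields on $Q_1$.

Fix $m\in\Mh$ and let $L_i$ be the $E_i$-leaf through $m$. Put
\[
\f x_m=\{U\in\f x: U(m)\in E_2\},\qquad \f y_m=\{V\in\f y:V(m)\in E_1\}.
\]
By (V1), $\f x_m$ consists of the elements of $\f x$ tangent to $L_2$. Define $\g=\f x_m|_{L_2}$. By (V2), $\g$ acts freely on $L_2$, and evaluation identifies it with $(E_1\cap E_2)_m$.

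The algebra $\g$ consists of \emph{all} vector fields on $L_2$ that preserve $\D_2$ and annihilate the invariants of $\D_1$. Indeed, such a field commutes with the $Y_j$, so it is determined by its value at $m$, which lies in $E_1\cap E_2$. Hence $\g$ does not depend on the choice of $I^i,J^j$.

\begin{lemma}\label{super}
There is a map $\Sigma:L_1\times L_2\to\Mh$ that restricts to the inclusions on $L_1\times\{m\}$ and $\{m\}\times L_2$, and relates $(U,V)$ to $U+V$ for all $U\in\f x$, $V\in\f y$. There is an isomorphism $\g\cong\f y_m|_{L_1}$ for which $\Sigma$ is invariant under the diagonal action of $\g$.
\end{lemma}

\begin{proof}
Consider the submanifold of triples $(m_1,m_2,m')\in L_1\times L_2\times\Mh$ such that $m'$ and $m_i$ have the same image in $Q_i$ for $i=1,2$. The vector fields $(U,V,U+V)$ are tangent to it and form a Lie algebra. By (V2), their span projects isomorphically onto $T(L_1\times L_2)$. The leaf through $(m,m,m)$ is the graph of $\Sigma$.

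The vector fields on $L_1\times L_2$ that lie in $\ker\Sigma_*$ and commute with the transitive algebra $\f x\oplus\f y$ form a Lie algebra. Each is determined by its value at $(m,m)$, which has the form $(u,-u)$ with $u\in E_1\cap E_2$. Every $u$ occurs. To see this, choose $V\in\f y_m$ and $U\in\f x_m$ with value $u$ at $m$. The field $(V|_{L_1},-U|_{L_2})$ commutes with $\f x\oplus\f y$, whose flows preserve $\ker\Sigma_*$, so it lies in $\ker\Sigma_*$ everywhere. The projections of this Lie algebra onto $\f y_m|_{L_1}$ and $\f x_m|_{L_2}$ are therefore isomorphisms.
\end{proof}

One of these two isomorphic algebras is unchanged when $m$ moves along $L_1$, and the other when $m$ moves along $L_2$. So the isomorphism class of $\g$ is locally constant.

From now on $M$ is bracket-generating of class $k$. When it has type $(a,b)$, we take for $\Mh$ a small neighborhood of any generic point of $M^{(a_+,b_+)}$, and shrink $M$ to the image of $\Mh$. We call $\g$ the \emph{Vessiot algebra} of $M$. By \eqref{type}, its dimension is
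\[
d=\dim\Mh-\nu_1(a_+)-\nu_2(b_+)=k+a+b .
\]
The next proposition removes the prolongations from Lemma \ref{super}.

\begin{prop}\label{descend}
There are bracket-generating rank two distributions $(N_1,\D_1)$ and $(N_2,\D_2)$, on which $\g$ acts by symmetries, with the following properties.
\begin{itemize}
\item[(i)] $\dim N_1=d-a+2$ and $\dim N_2=d-b+2$.
\item[(ii)] The prolonged action is free on an open subset of $N_1^{(a_+)}$ that projects onto $N_1$. The same holds for $N_2^{(b_+)}$.
\item[(iii)] There is an integrable extension $N_1\times N_2\to M$ that is invariant under the diagonal action of $\g$.
\end{itemize}
\end{prop}

\begin{proof}
Let $N_1$ be the image of $L_1$ in $M^{(0,b_+)}$. By (P1) it is an open piece of a leaf of $\Lie(\D_1)$, and $L_1$ is open in $N_1^{(a_+)}$. Its dimension is $k+4+b_+-\nu_2(b_+)=d-a+2$.

Choose $J^1,J^2$ to be functions on $M^{(0,b_+)}$. Then the dual frame $Y_1,Y_2$ is defined compatibly on every $M^{(j,b_+)}$. It preserves $\D_1$ there, because for any section $X$ of $\D_1$ the bracket $[Y_i,X]\in\D_1\oplus\D_2$ annihilates $J^1$ and $J^2$. Hence each element of $\f y$ is the prolongation of a symmetry of $\D_1$ on $M^{(0,b_+)}$. In particular, the free action of $\g\cong\f y_m|_{L_1}$ on $L_1$ is prolonged from $N_1$. Treating $N_2$ in the same way gives (i) and (ii).

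For $m_2\in L_2$, the map $\Sigma(\cdot,m_2)$ is the restriction to $L_1$ of a composite of flows of $\f y$ taking $m$ to $m_2$. It therefore covers a map $N_1\to M^{(0,b_+)}$ that carries $\D_1$ isomorphically onto $\D_1$. The same argument applies in the other variable. So the composite $L_1\times L_2\to\Mh\to M$ factors through a $\g$-invariant map on $N_1\times N_2$ that is an isomorphism on each $\D_i$. It is a submersion by Lemma \ref{onto}.
\end{proof}

\section{Proof that the rank bounds the order}\label{lower}

Suppose that $M\leftarrow B\to W$ is a B\"acklund transformation of rank $r\ge0$. We regard $x,y,z,p,q$ as functions on $B$ and its prolongations.

\begin{prop}\label{order}
The $r$-th prolongation of $M$ is Darboux-integrable over the image of $B$.
\end{prop}

\begin{proof}
By (P3), $\D_2$ has the $r+2$ independent invariants $x,p,p_1,\dots,p_r$ on $B^{(r,0)}$. By (P2) and Lemma \ref{onto}, the map $B^{(r,0)}\to M^{(r,0)}$ has $r$-dimensional fibers and carries $\Lie(\D_2)$ onto $\Lie(\D_2)$. So the corank drops by at most $r$, and $\nu_1(r)\ge2$. Similarly $\nu_2(r)\ge2$. Now apply Lemma \ref{count}.
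\end{proof}

Thus the type and the Vessiot algebra of $M$ are defined, and we can refine the count.

\begin{prop}\label{sub}
There is a subalgebra $\h\subset\g$ with $\rho(\h)\le r$.
\end{prop}

\begin{proof}
Replacing $B$ by a leaf of $\Lie(\D_1\oplus\D_2)$ does not raise the rank, and both projections remain submersions by Lemma \ref{onto}. So we may assume that $B$ is bracket-generating.

Let $\pi:\Bh\to\Mh$ be the prolonged extension. The pullbacks of $I^i,J^j$ make $\Bh$ Darboux-integrable, so \S\ref{vess} applies to it. We mark the resulting objects with tildes, and work at a generic point $\tilde m$ with image $m$.

The fields $\tilde X_i$ are $\pi$-related to the $X_i$, and $\tilde L_2\to L_2$ is a submersion. So $\pi$ induces a homomorphism $\tilde\g\to\g$. Under evaluation at $\tilde m$ and $m$, it is the restriction of $\pi_*$ to $\tilde E_1\cap\tilde E_2$. Let $\h$ be its image, $c$ the codimension of $\h$, and $\kappa$ the dimension of its kernel.

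Let $s_1$ be the number of independent invariants of $\D_2$ on $\Bh$ minus the number on $\Mh$, and define $s_2$ in the same way from $\D_1$. Since $\tilde E_2$ maps onto $E_2$, the space $\tilde E_2\cap\ker\pi_*$ has dimension $r-s_1$. Likewise $\tilde E_1\cap\ker\pi_*$ has dimension $r-s_2$. Also $\dim\tilde\g=d+r-s_1-s_2$. Therefore
\begin{equation}\label{dims}
r\ge s_1+\kappa,\qquad r\ge s_2+\kappa,\qquad r=s_1+s_2+\kappa-c .
\end{equation}
In particular $c\le s_1\le r$. The invariants $x,p,p_1,\dots,p_{a_+}$ and \eqref{type} show that $s_1\ge a$, and similarly $s_2\ge b$. Comparing \eqref{dims} with \eqref{rho}, we are done if $\h$ is not perfect, if $\kappa\ge1$, or if $s_1>a$ and $s_2>b$. Since $\tilde m$ is generic, one of the following two cases holds.

\smallskip
\emph{Case 1: $dz$ is nonzero on $\tilde E_1\cap\tilde E_2$ at $\tilde m$.}
By (V1), $\tilde X_iz=p\,\tilde X_ix$ is an invariant of $\D_2$. By (V1) again, so is $Uz$ for every $U\in\tilde{\f x}$. Thus $Uz$ is constant on $\tilde L_2$, and $U\mapsto Uz$ is a nonzero linear form on $\tilde\g$ that vanishes on brackets. Hence $\tilde\g$ is not perfect. Either $\kappa\ge1$, or $\h\cong\tilde\g$ is not perfect.

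\smallskip
\emph{Case 2: $dz$ vanishes on $\tilde E_1\cap\tilde E_2$ near $\tilde m$.}
Then $z$ is a function on $\tilde Q_1\times\tilde Q_2$. Freezing its second argument gives an invariant $z_1$ of $\D_2$. Since $x$, $p$ and the $\tilde X_i$ descend to $\tilde Q_1$, we still have $\tilde X_iz_1=p\,\tilde X_ix$. So the map
\[
(x,z_1,p,p_1,\dots,p_{a_+}):\Bh\to J^{a_++1}(\R,\R)
\]
carries $\D_1$ onto the contact distribution. By Lemma \ref{onto} it is a submersion. Its components are therefore $a_++3$ independent invariants of $\D_2$, and $s_1>a$. In the same way $s_2>b$.
\end{proof}

\section{Proof that the bounds are attained}\label{upper}

\subsection{The case of arbitrary class}
Let $M$ have type $(a,b)$, and let $\h\subset\g$ be a subalgebra of codimension $c$. Let $H$ be a corresponding local Lie group, acting on the left on the manifolds $N_1,N_2$ of Proposition \ref{descend}. We write $\xi_o$ for the value of $\xi\in\g$ at a point $o$. The next two lemmas hold equally for $N_2$, with $b$ in place of $a$.

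\begin{lemma}\label{orbits}
At a generic point $o\in N_1$, the evaluation map $\h\to T_oN_1/\D_1$ is injective if $c\ge a$ and surjective if $c\le a$. If $c<a$, then $\D_1$ contains a nonzero vector tangent to the $H$-orbit of $o$.
\end{lemma}

\begin{proof}
Let $e$ be the codimension of the orbits. The image of $\D_1$ in the orbit space is bracket-generating, so it has rank $\min\{e,2\}$. If $e\le2$, this says that the evaluation map is surjective.

If $e\ge2$, there are $H$-invariant functions $x,v$ that are independent on $\D_1$. So $\xi_o\in\D_1$ implies $\xi_o=0$ for $\xi\in\h$. The prolongation of such a $\xi$ is tangent to the fiber of $N_1^{(a_+)}$ over $o$. It annihilates the derivatives $v_1,\dots,v_{a_+}$ of $v$ with respect to $x$, which are coordinates on a dense open part of that fiber. Hence it vanishes on the fiber, and $\xi=0$ by Proposition \ref{descend}(ii). Thus the evaluation map is injective when $e\ge2$.

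So the map always has maximal rank, and its source and target have dimensions $d-c$ and $d-a$. If $c<a$ it is not injective. Then $e\le1$, which gives the last assertion.
\end{proof}

When $c<a$, the quotient $N_1/H$ is too small to carry a rank two distribution. We remedy this by first enlarging $N_1$.

\begin{lemma}\label{enlarge}
Let $\chi:\h\to\R$ be a homomorphism, possibly zero. There is a manifold $B_1=S\times H$, with $\dim S=2+(c-a)_+$, carrying an $H$-invariant rank two distribution $\D$, such that:
\begin{itemize}
\item[(i)] $\D$ projects to a rank two distribution on $S$;
\item[(ii)] an equivariant submersion $B_1\to N_1$ maps $\D$ isomorphically onto $\D_1$;
\item[(iii)] if $c>a$ or $\chi\ne0$, there are functions $x,p$ on $S$, independent on $\D$, and a function $z_1$ on $B_1$, such that $dz_1-p\,dx$ annihilates $\D$ and $\xi z_1=\chi(\xi)$ for all $\xi\in\h$.
\end{itemize}
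\end{lemma}

\begin{proof}
On any product $S\times H$, let $z_0$ be the function given by the local homomorphism $H\to\R$ with differential $\chi$. Once (i) holds, the restriction of $dz_0$ to $\D$ descends to a linear form $\alpha$ on the projected distribution. We first arrange (i) and (ii), with $d\alpha\ne0$ if $\dim S=2$ and $\chi\ne0$.

If $c\ge a$, Lemma \ref{orbits} lets us take for $B_1$ a neighborhood of a generic point of $N_1$, with $S=B_1/H$. If $c=a$ and $\chi\ne0$, then $d\alpha\ne0$ generically. For if $\alpha=d\psi$ on an open set, then $z_0-\psi$ would be a nonconstant invariant of a bracket-generating distribution.

Suppose $c<a$, and let $\ell_o=\{\xi\in\h:\xi_o\in\D_1\}$. By Lemma \ref{orbits}, at generic points $\ell_o$ has dimension $a-c$ and contains an element with $\xi_o\ne0$. If $\chi\ne0$, the same lemma applied to the subalgebra $\ker\chi$ gives $\dim(\ell_o\cap\ker\chi)=a-c-1$. So we may choose $\xi\in\ell_o$ with $\xi_o\ne0$, and also with $\chi(\xi)\ne0$ if $\chi\ne0$.

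Take an integral curve $\gamma(s)$ of $\D_1$ with $\gamma(0)=o$ and $\gamma'(0)$ independent of $\xi_o$. Extend $\xi$ to a smooth curve $\xi(s)\in\ell_{\gamma(s)}$, scaled so that $\chi(\xi(s))=1+s$ if $\chi\ne0$. Let $S$ be a neighborhood of the origin in the $(s,t)$-plane. Define $\D$ and the map to $N_1$ by
\[
h^{-1}dh=\xi(s)\,dt,\qquad (s,t,h)\mapsto h\cdot\gamma(s).
\]
At $h=1$, the lifts of $\partial_s$ and $\partial_t$ to $\D$ are sent to $\gamma'(s)$ and $\xi(s)_{\gamma(s)}$, which form a basis of $\D_1$. Equivariance and Lemma \ref{onto} give (ii). If $\chi\ne0$, then $\alpha=(1+s)\,dt$ and $d\alpha\ne0$.

It remains to prove (iii). Add a function on $S$ to $z_0$ to obtain a function $z_1$ for which $\alpha$ is nonzero at the point considered. When $\dim S=2$ this does not change $d\alpha$. Choose a frame $T_1,T_2$ of the distribution on $S$ with $\alpha(T_1)=1$ and $\alpha(T_2)=0$. Choose $x$ with $T_2x=0$ and $T_1x\ne0$, and put $p=1/T_1x$. Then $\alpha=p\,dx$ on the distribution.

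If $\dim S=2$, then $dp\wedge dx=d\alpha\ne0$. If $\dim S\ge3$, the distribution on $S=N_1/H$ is bracket-generating, so $T_1,T_2,[T_1,T_2]$ are generically independent. We may then also require $[T_1,T_2]x\ne0$, which gives $T_2p=p^2[T_1,T_2]x\ne0$. In both cases $x,p$ are independent on $\D$.
\end{proof}

\begin{prop}\label{construct}
A B\"acklund transformation of rank $\rho(\h)$ links $M$ to the wave equation.
\end{prop}

\begin{proof}
Take $\chi\ne0$ if $\h$ is not perfect, and $\chi=0$ otherwise. Let $B_i=S_i\times H\to N_i$ be given by Lemma \ref{enlarge}, and let $B=(B_1\times B_2)/H$ be the quotient by the diagonal action. Invariant frames of the two distributions descend to commuting frames on $B$, which by (i) are independent. So $B$ is a hyperbolic system. The invariant map $B_1\times B_2\to N_1\times N_2\to M$ makes it an integrable extension of $M$, of rank
\[
a+b-c+(c-a)_++(c-b)_+=\max\{c,\ a,\ b,\ a+b-c\}.
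\]

Suppose that $\h$ is not perfect, or that $c>\max\{a,b\}$. Then this rank equals $\rho(\h)$, and (iii) applies to both factors. Write the resulting forms as $dz_1-p\,dx$ on $B_1$ and $dz_2+q\,dy$ on $B_2$. The function $z=z_1-z_2$ is invariant under the diagonal action. The map $(x,y,z,p,q):B\to W$ is an isomorphism on each $\D_i$, and it is a submersion by Lemma \ref{onto}.

In the remaining case the rank of $B\to M$ is $\rho(\h)-1$. Choose any functions $x,p$ on $S_1$ and $y,q$ on $S_2$ that are independent on the respective distributions. On $B\times\R$, with $z$ the new coordinate, lift $\D_1$ and $\D_2$ to the kernel of $dz-p\,dx-q\,dy$. The derivative of this form vanishes on $\D_1\times\D_2$, so the result is a hyperbolic system. It is an integrable extension of $W$, and an integrable extension of $M$ of rank $\rho(\h)$.
\end{proof}

This construction can be carried out over any open subset of $M$, so the transformation exists near generic points. Propositions \ref{order}, \ref{sub} and \ref{construct} prove Theorem \ref{formula}. Since $\rho(\h)\ge n$ for every $\h$ and $\rho(\g)\le2n+1$, we also obtain the inequalities of Corollary \ref{bounds}.

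\subsection{The Monge-Amp\`ere case}\label{MA}
Now let $M$ be a Monge-Amp\`ere system, labeled so that $a\ge b\ge0$. Then $d=a+b+1$ and $\dim N_1=b+3$. By \eqref{rho}, we have $\rho(\h)=a$ exactly when
\begin{equation}\label{want}
\h\ne[\h,\h]\qquad\text{and}\qquad b+1\le\dim\h\le a+1 .
\end{equation}
An arbitrary real Lie algebra of dimension $d$ need not have such a subalgebra, so we must use the action on $N_1$.

Let $\g=\f s\ltimes\f r$ be a Levi decomposition, with radical $\f r$, and let $\f s=\f k+\f a+\f n$ be an Iwasawa decomposition. Let $\f m$ be the centralizer of $\f a$ in $\f k$, and $\f t$ a maximal abelian subalgebra of $\f m$. We use the following standard facts \cite[Chapter VI]{Kn}. Elements of $\f k$ act semisimply on $\f s$ with imaginary eigenvalues. The algebra $\f m$ is compact and normalizes $\f n$. Finally, $\dim\f k=\dim\f m+\dim\f n$.

\begin{lemma}\label{compact}
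If $\dim\f r\le b+1$, then $\dim\f k+\dim\f r\le b+4$.
\end{lemma}

\begin{proof}
Suppose not. Take a generic point $o\in N_1$ and a line in $\D_1$ at $o$. Since $\dim N_1^{(1)}=b+4$, some nonzero $\xi\in\f k+\f r$ vanishes at $o$ and preserves that line. We claim that all eigenvalues of $\ad\xi$ on $\g$ are real.

The linearization of $\xi$ at $o$ has real eigenvalues on the plane $\D_1$, because it preserves a line. Put $F^0=0$, $F^1=\D_1$ and $F^{i+1}=F^i+[\D_1,F^i]$. These distributions exhaust $TN_1$, and the bracket induces $\xi$-equivariant surjections
\[
F^1_o\otimes(F^i_o/F^{i-1}_o)\to F^{i+1}_o/F^i_o .
\]
So the eigenvalues of $\xi$ on $T_oN_1$ are real. Now filter $\g$ by order of vanishing at $o$. An element that vanishes to infinite order has a prolongation that vanishes on the fiber over $o$, so it is zero by Proposition \ref{descend}(ii). The filtration is preserved by $\ad\xi$, and its successive quotients embed equivariantly in the spaces $T_oN_1\otimes S^jT_o^*N_1$. This proves the claim.

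The image of $\xi$ in $\f s$ lies in $\f k$ and has real eigenvalues, so it is zero. Thus $\xi\in\f r$. But $\f r$ has codimension at least $a$, so by Lemma \ref{orbits} no nonzero element of $\f r$ vanishes at $o$.
\end{proof}

\begin{prop}\label{algebra}
There is a subalgebra satisfying \eqref{want}, unless $a=b=1$ and $\g\cong\so(3)$.
\end{prop}

\begin{proof}
Let $s$ be the dimension of the solvable subalgebra $\f t+\f a+\f n+\f r$, and let $t=\dim\f t$. A nonzero solvable Lie algebra is not perfect and has an ideal of codimension one. So if $s\ge b+1$, there is a solvable subalgebra of dimension $b+1$, and it satisfies \eqref{want}.

Assume from now on that $s\le b$, so that $d-2s\ge1$. From $d=\dim\f m+\dim\f a+2\dim\f n+\dim\f r$ we get
\begin{equation}\label{roots}
\dim\f m-t=(d-2s)+(t+\dim\f a+\dim\f r).
\end{equation}
In particular $\f m$ is not abelian, and $t\ge1$. If $t=1$, then $\f m\cong\so(3)$, and \eqref{roots} forces $\f a=\f r=0$. Hence $\g=\f m$. Then $a+b=2$ and $b\ge s=1$, which is the excluded case.

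So let $t\ge2$. Lemma \ref{compact} applies because $\dim\f r\le s\le b$. It gives $\dim\f a+\dim\f n\ge a-3$, that is,
\begin{equation}\label{gap}
s\ge a-3+t+\dim\f r .
\end{equation}
Thus $s=a-1$ or $s=a$. Adding to $\f t$ the real plane belonging to one pair of roots of $\f m$ gives a subalgebra $\f m'\cong\so(3)\oplus\R^{t-1}$. Then
\[
\f q=\f m'+\f a+\f n+\f r
\]
is a subalgebra of dimension $s+2$. Its quotient by the ideal $\so(3)+\f n+\f r$ is abelian of dimension $t-1+\dim\f a\ge1$. If $s=a-1$, we may therefore take $\h=\f q$.

If $s=a$, then $a=b$ and $d-2s=1$. By \eqref{gap} we have $\dim\f r\le1$, so $\f r$ is central in $\g$. The left side of \eqref{roots} is even, so $t+\dim\f a+\dim\f r$ is odd, and hence at least $3$. It follows that $\f q/(\so(3)+\f n)$ is abelian of dimension at least $2$. The preimage in $\f q$ of a hyperplane in this quotient has dimension $a+1$ and is not perfect.
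\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Proposition \ref{order} and Lemma \ref{count}. Conversely, if the $r$-th prolongation is Darboux-integrable, then $a\le r$. By Propositions \ref{construct} and \ref{algebra} there is a transformation of rank $a$, unless $a=b=1$ and $\g\cong\so(3)$. In that case the subalgebras $\so(3)$, $\so(2)$ and $0$ have $\rho=3$, $2$ and $3$, so the least rank is $2$ by Theorem \ref{formula}. This exceeds $r$ only when $r=1$. Finally, if $r=1$ and $\g\cong\so(3)$, then $a+b=2$ forces $a=b=1$.
\end{proof}

\begin{rem}
Suppose that the least rank for a Monge-Amp\`ere system is one, and let $B$ attain it. Then $B$ is bracket-generating and its two fibrations are generically transverse, since otherwise a leaf or a quotient of $B$ would be a transformation of rank zero. The fibers are the Cauchy characteristics of the two contact forms $\theta,\bar\theta$, so these forms are generically independent.

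The transformation is \emph{normal} in the sense of \cite{CI} if $d\theta,d\bar\theta$ are independent modulo $\theta,\bar\theta$. Suppose that this fails on an open set. Let $X_1,X_2,Y_1,Y_2$ be the frame of $\D_1\oplus\D_2$ dual to $dx,dp,dy,dq$. The fields $U=[X_1,X_2]$ and $V=[Y_1,Y_2]$ are nonzero, annihilate $x,p,y,q$, and are dependent modulo $\D_1\oplus\D_2$. Hence they are proportional. Since $U$ commutes with the $Y_j$ and $V$ with the $X_i$, the distribution $\D_1\oplus\D_2\oplus\langle U\rangle$ is integrable, a contradiction. So $B$ is normal at generic points.
\end{rem}

\section{Examples}\label{examples}

Following \cite{AFV}, we obtain examples by reversing Proposition \ref{descend}. Let a Lie group $G$ act by symmetries on bracket-generating rank two distributions $(N_1,\D_1)$ and $(N_2,\D_2)$. Suppose that it acts locally freely, with orbits of codimension two, at generic points of $N_1^{(a)}$ and $N_2^{(b)}$. At chosen points $o_i\in N_i$ put
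\[
\ell_i=\{\xi\in\g:\xi_{o_i}\in\D_i\},\qquad
\ell_i'=\{\xi\in\g:\xi_{o_i}\in\D_i+[\D_i,\D_i]\}.
\]
If $\ell_1\cap\ell_2=0$, the local quotient $M=(N_1\times N_2)/G$ is a bracket-generating hyperbolic system.

The invariants of $\D_2$ on $M^{(a,b)}=(N_1^{(a)}\times N_2^{(b)})/G$ are the $G$-invariant functions on $N_1^{(a)}$. So $\nu_1(a)=2$, likewise $\nu_2(b)=2$, and $M$ has type $(a,b)$. The leaf $L_2$ is an open piece of $N_2^{(b)}$, and the intrinsic description in \S\ref{vess} identifies the Vessiot algebra with the Lie algebra of $G$.

If moreover $\dim G=a+b+1$ and $\ell_1'\cap\ell_2=\ell_1\cap\ell_2'=0$, then $M$ has class one and neither $[\D_i,\D_i]$ lies in $\D_1\oplus\D_2$. In that case $M$ is a Monge-Amp\`ere system.

\subsection{Systems of least rank $n$}
Let $N_1=N_2=J^{n+1}(\R,\R)$, and let the polynomials of degree at most $2n$ act by addition. The action on $J^{2n+1}(\R,\R)$ is free, with orbits of codimension two. The spaces $\ell_i$ and $\ell_i'$ consist of the polynomials vanishing to order $n+1$ and $n$, respectively, at the source point of $o_i$. If the two source points are distinct, counting zeros gives $\ell_1'\cap\ell_2=\ell_1\cap\ell_2'=0$. We obtain a Monge-Amp\`ere system of type $(n,n)$ with abelian Vessiot algebra. Its least rank is $n$.

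\subsection{Systems of least rank $2n+1$}
Let $n\ge1$, $l=2n+2$ and $G=SL(l,\R)$. Choose a traceless matrix $f=\operatorname{diag}(\lambda_1,\dots,\lambda_l)$ for which the differences $\lambda_i-\lambda_j$, $i\ne j$, are all distinct. Let $v$ be the column vector of ones, and let $w$ be the row vector with entries $w_i=\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}$. Lagrange interpolation gives $wf^jv=0$ for $0\le j\le l-2$.

Put $e_j=(\ad f)^j(vw)$. Then $e_ie_j=0$ for $i+j\le l-2$, so $e_0,\dots,e_{n-1}$ commute. The $(i,i')$ entry of $e_j$ is $(\lambda_i-\lambda_{i'})^jw_{i'}$. By Vandermonde's determinant, $e_0,\dots,e_{n-1}$ are independent, and the span of all the $e_j$ contains every off-diagonal matrix unit. So the $e_j$ generate $\g$.

For $0\le j\le n-1$, the plane $\langle\partial_x+f,\ e_j\rangle$ defines an invariant distribution on
\[
R_j=\R\times G/\exp\langle e_0,\dots,e_{j-1}\rangle .
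\]
For $j\ge1$, the isotropy element $\exp(te_{j-1})$ moves $\partial_x+f$ to $\partial_x+f-te_j$, so $R_{j-1}$ is locally the prolongation of $R_j$. The distribution on $R_0$ is bracket-generating, and hence so are the others.

Take $N_1=N_2=R_{n-1}$. Its $(n-1)$-st prolongation is locally $\R\times G$, so the action on the $n$-th is locally free with orbits of codimension two. At the base point, $\ell_1=\langle e_0,\dots,e_{n-1}\rangle$ consists of matrices with image in $V=\langle v,fv,\dots,f^{n-1}v\rangle$. Let $o_2$ be the translate of the base point by some $g\in G$ with $gV\cap V=0$. Then $\ell_1\cap\ell_2=0$.

We obtain a system of type $(n,n)$ with Vessiot algebra $\f{sl}(l,\R)$. This algebra is perfect, so $\rho(\g)=2n+1$. It is classical that its proper subalgebras have codimension at least $l-1=2n+1$. So the least rank is $2n+1$, and Corollary \ref{bounds} is proved.

\subsection{A Monge-Amp\`ere system with Vessiot algebra $\so(4)$}
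Let $G=SO(3)\times SO(3)$. Write $\g=\R^3\oplus\R^3$ with the cross product, and let $e_1,e_2,e_3$ now be the standard basis of $\R^3$. Let $N_1$ be the quotient of $G$ by the circle generated by $(e_3,e_3)$, with the invariant distribution
\[
\D_1=\langle(e_1,2e_1),\ (e_2,2e_2)\rangle .
\]
This is the familiar bracket-generating distribution of one sphere rolling on another. The circle rotates $\D_1$, so $N_2=N_1^{(1)}$ is locally $G$, with $\D_2=\langle(e_3,e_3),(e_1,2e_1)\rangle$. The action on $N_1^{(3)}=N_2^{(2)}$ is thus locally free with orbits of codimension two.

Let $o_1$ be the base point. Let $o_2=(C,\operatorname{diag}(1,-1,-1)\,C)$, where $C$ is the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Then
\begin{align*}
\ell_1&=\langle(e_1,2e_1),(e_2,2e_2),(e_3,e_3)\rangle, & \ell_1'&=\ell_1+\langle(0,e_3)\rangle,\\
\ell_2&=\langle(e_1,e_1),(e_2,-2e_2)\rangle, & \ell_2'&=\ell_2+\langle(e_3,-2e_3)\rangle .
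\end{align*}
Hence the quotient is a Monge-Amp\`ere system of type $(3,2)$.

Every three-dimensional subalgebra of $\g$ is isomorphic to $\so(3)$, so it is perfect and has $\rho=4$. The least rank $3$ is attained instead by $\so(3)\oplus\so(2)$, for which $c=2<a$. Thus the enlargement in Lemma \ref{enlarge} is needed even for Monge-Amp\`ere systems.

\section{Concluding Remarks}\label{end}

\begin{enumerate}
\item The proof of Theorem \ref{formula} also works for holomorphic systems. There a Borel subalgebra of $\g$ has dimension greater than $d/2$, so in the Monge-Amp\`ere case \eqref{want} can always be met by a solvable subalgebra. The holomorphic version of Theorem \ref{main} therefore has no exception.

\item Our results concern generic points. We have not determined whether the same least rank can be attained at every point, or over a prescribed domain.

\item For Monge-Amp\`ere systems whose least rank is between two and five, dimension does not rule out a transformation of least rank with transverse fibers. We have not decided when one exists.
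\end{enumerate}

\begin{thebibliography}{9}

\bibitem{AF12} I. M. Anderson and M. E. Fels, \emph{Symmetry reduction of exterior differential systems and B\"acklund transformations for PDE in the plane}, Acta Appl. Math. \textbf{120} (2012); arXiv:1110.5777.

\bibitem{AF15} I. M. Anderson and M. E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems}, Selecta Math. \textbf{21} (2015); arXiv:1108.5443.

\bibitem{AF16} I. M. Anderson and M. E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems: examples and applications}, J. Geom. Phys. \textbf{102} (2016); arXiv:1407.3011.

\bibitem{AFV} I. M. Anderson, M. E. Fels and P. J. Vassiliou, \emph{Superposition formulas for exterior differential systems}, Adv. Math. \textbf{221} (2009), 1910--1963.

\bibitem{BGH} R. Bryant, P. Griffiths and L. Hsu, \emph{Hyperbolic exterior differential systems and their conservation laws, Part I}, Selecta Math. \textbf{1} (1995), 21--112.

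\bibitem{CI} J. N. Clelland and T. A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. \textbf{13} (2009), 15--64; arXiv:0707.4408.

\bibitem{Hu} Y. Hu, \emph{Rank 2 B\"acklund transformations of hyperbolic Monge-Amp\`ere systems}, arXiv:2010.02078.

\bibitem{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{St} S. Ya. Startsev, \emph{On B\"acklund transformations preserving the Darboux integrability of hyperbolic equations}, Lobachevskii J. Math. \textbf{44} (2023), 1929--1937; arXiv:2609.06217.

\end{thebibliography}
\end{document}
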